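\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\AD}{AD}
\DeclareMathOperator{\LI}{LI}
\DeclareMathOperator{\Infl}{Infl}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Automatic degeneracies of any weight]{Higher Nash Modifications, Automatic Degeneracies and Inflection Points of Any Weight}
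\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the automatic degeneracies of curve singularities to inflection points of any weight, answering a question of Patel and Swaminathan, and we compute the resulting corrections to the Chern class count of inflection points in a family of curves.
\end{abstract}

\maketitle

\section{Introduction}

The inflection points of a given type in a family of smooth curves are counted by a Chern number of the bundles of principal parts. If the family has singular members this number is in general wrong, and one would like to know what each singularity adds to it.

For points of weight one the answer goes back to Widland and Lax \cite{WL}. Laksov and Thorup \cite{LT}, Esteves \cite{Es} and Gatto \cite{Ga} constructed locally free substitutes for the sheaves of principal parts on singular families. For nodal families, Ran \cite{Ran} developed an intersection calculus on relative Hilbert schemes, which among other things counts points of high contact with a hyperplane.

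In \cite{PS}, Patel and Swaminathan attached to every isolated complete intersection curve singularity (ICIS) a collection of invariants, its \emph{automatic degeneracies}, for inflection points of weight one and two. These determine how many inflection points tend to the singularity in a general deformation. In weight two they also correct the Chern class count. The authors ask whether the theory can be extended to higher weights \cite[\S 1.2 and \S 8]{PS}. The difficulty is that the singular points of the fibers form a set of codimension two. In weight at least three this set is usually an excess component of the degeneracy locus, and the colengths which define their invariants are infinite.

In this paper we carry out the extension, for every ramification sequence and every ICIS. We also calculate the global correction in closed form in three cases: for all ramification sequences when the fibers are nodal; for all planar singularities when the nonzero terms of the ramification sequence are equal; and for all planar singularities and all sequences in weight three. The second case contains, in every weight, both types of inflection point studied in \cite{PS}. In the remaining cases we prove that the correction is a universal polynomial, but we do not have a closed form for it.

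The tools are known ones. We use a relative, flagged version of the higher Nash blowups of Yasuda \cite{Y}, together with the graph construction of MacPherson \cite{M}. Perturbation of a matrix of generators by generic constants, combined with a Nash modification, is used to compute local Chern numbers by Gaffney and Grulha \cite{GGr}. Our invariants are analogues for Schubert conditions of the Segre numbers of \cite{GGa}, and Theorem \ref{limit} is a formula of the same kind as the multiplicity polar theorem \cite{G}. In the global part we use chains of curvilinear ideals, as B\'erczi and Szenes do for Morin singularities \cite{BS}, and Rim\'anyi's method of restriction to symmetric germs \cite{Ri}.

In section two we set up the sheaves of principal parts, their Nash modification, and the Schubert classes we need.

In section three we recall the invariants of Patel and Swaminathan, and write the class of the inflection points as a push-forward from the Nash modification.

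In section four we define the automatic degeneracy $\AD^r_\lambda(f)$ for any partition $\lambda$. We show that it is an analytic invariant which agrees with that of \cite{PS} in weights one and two (Propositions \ref{invariant} and \ref{agree}). Theorem \ref{limit} relates it to the number of inflection points tending to the singularity.

Section five contains the calculations. We first show that for planar singularities the correction is given by a single polynomial in Chern classes on the critical locus (Theorem \ref{universal}). We evaluate it as a sum over Young diagrams in Theorem \ref{rect}, and as a sum over Farey fractions in Theorem \ref{node}. Theorem \ref{three} treats weight three. There, for the ramification sequence $(0,\dots,0,1,2)$, the correction depends on the parity of the rank of the linear system, even for nodal families. We finish with nets of plane curves.

\section{Principal parts and their Nash modification}

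We work over $\C$, and Chow groups have rational coefficients.

\begin{definition}
A \emph{versal family} is a flat morphism $\pi\colon X^{n+1}\to B^n$ of smooth irreducible quasi-projective varieties, with reduced fibers, whose germ at each $x\in X$ is a versal deformation of the germ of the fiber. In local coordinates, with $b=\pi(x)$, this means
\begin{equation}\label{versal}
\cO_{X,x}^n=\C^n+d\pi(\cO_{X,x}^{n+1})+\fm_b\cO_{X,x}^n .
\end{equation}
\end{definition}

We do not ask that $\pi$ be proper. Let $N$ be the critical locus of $\pi$, let $X^\circ=X\setminus N$, and let $\omega=K_X\otimes\pi^*K_B^{-1}$. We also write $\omega$ for the first Chern class of this bundle. The set $N$ has codimension two, it is quasi-finite over $B$, and its general points are nodes of the fibers. Every ICIS curve germ occurs in a versal family, and every versal deformation of it is the product of the miniversal one with an identity map. For these facts see \cite{Lo}.

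For a line bundle $L$ on $X$, let $\cP^k(L)$ be the sheaf of relative principal parts of order less than $k$. Its fiber at $x$ is $L\otimes\cO_{X_b,x}/\fm_x^k$, so it is locally free of rank $k$ on $X^\circ$. We omit $L$ when it is trivial.

In local coordinates, let $\xi$ be the derivation which sends $g$ to the Jacobian determinant of $(g,\pi_1,\dots,\pi_n)$. It is tangent to the fibers and vanishes exactly on $N$. The differential operator
$$j(g)=(g,\xi g,\dots,\xi^{k-1}g)$$
induces a map $\cP^k\to\cO_X^k$ which is an isomorphism on $X^\circ$. Since $N$ has codimension two, it identifies $\cO_X^k$ with the double dual of $\cP^k$. So $\cW^k(L)=\cP^k(L)^{\vee\vee}$ is a vector bundle, and $\cW^{k+1}(L)\to\cW^k(L)$ is onto with kernel $L\otimes\omega^k$. These are the sheaves of invincible parts of \cite{PS}.

Fix $k$. The \emph{Nash modification} $\nu\colon\widetilde X\to X$ is the closure of $X^\circ$ in the product over $X$ of the Grassmannians of rank $j$ quotients of $\cP^j$, for $1\le j\le k$. A point of $\widetilde X$ over $x$ is a chain of ideals $I_1\supset\dots\supset I_k$ of $I_0=\cO_{X_b,x}$, with $I_j$ of colength $j$. The sheaves
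$$\cQ^j(L)=\nu^*\cP^j(L)/\text{torsion}$$
are vector bundles, with fibers $L\otimes I_0/I_j$. Put $\ell=c_1(L)$ and $z_i=c_1(I_i/I_{i+1})$. Then
\begin{equation}\label{roots}
c(\cW^j(L))=\prod_{i=0}^{j-1}(1+\ell+i\omega),\qquad
c(\cQ^j(L))=\prod_{i=0}^{j-1}(1+\ell+z_i).
\end{equation}

Setup: from now on $r\ge1$ is an integer, and $\lambda=(\lambda_1\ge\dots\ge\lambda_p>0)$ is a partition with $1\le p\le r$. Its \emph{weight} is $w=\sum\lambda_i$. We put $k_i=r-i+\lambda_i$ and $k=k_1$.

Let $F^k\to\dots\to F^1$ be surjections of vector bundles on a variety $T$, with $F^j$ of rank $j$. Let $E$ be a bundle of rank $r$. A map $s\colon E\to F^k$ has the Schubert locus
$$Z_\lambda=\{y\in T:\ \dim\ker(E_y\to F_y^{k_i})\ge i\ \text{ for }1\le i\le p\},$$
with its determinantal scheme structure. Put
$$\Delta_\lambda(F-E)=\det\big(c_{\lambda_i-i+j}(F^{k_i}-E)\big)_{1\le i,j\le p}.$$

\begin{lemma}\label{schubert}
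{\rm (a)} There is a class in $A_{\dim T-w}(Z_\lambda)$ whose image in $T$ is $\Delta_\lambda(F-E)\cap[T]$. Its formation commutes with restriction to open sets and with intersection by Cartier divisors. If $T$ is smooth and $Z_\lambda$ has codimension $w$, then $Z_\lambda$ is Cohen--Macaulay and the class is $[Z_\lambda]$.

{\rm (b)} Suppose $s$ is a general element of a finite dimensional space of maps which generates $\Hom(E,F^k)$ at every point. Given finitely many subvarieties $T'\subset T$, each $Z_\lambda\cap T'$ is either empty or generically reduced of pure codimension $w$ in $T'$, and its cycle is the class in {\rm (a)} for $T'$.
\end{lemma}

\begin{proof}
Part (a) is the formula of Kempf and Laksov \cite[Theorem 14.3]{F}. We apply it to the flag of kernels of the projections $E\oplus F^k\to F^{k_i}$, mapped to the quotient of $E\oplus F^k$ by the graph of $s$. For (b), let $U$ be the space of maps. The evaluation map from $T'\times U$ to the total space of $\Hom(E,F^k)|_{T'}$ is smooth. So the universal Schubert locus is reduced of codimension $w$, and we take a general fiber of its projection to $U$, as in \cite{K}. Doing the same for the singular locus of $T'$ shows that no component lies in it, so (a) identifies the class.
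\end{proof}

\section{Inflection points and the invariants of Patel and Swaminathan}

A \emph{linear system} on $X/B$ is a map $E\to\pi_*L$, where $E$ is a vector bundle of rank $r$ on $B$. It gives maps from the pull-backs of $E$ to $\cW^k(L)$ and to $\cQ^k(L)$, which agree over $X^\circ$. A point of $X^\circ$ lies in $Z_\lambda$ when, for each $i$, there are $i$ independent elements of $E$ vanishing there to order at least $r-i+\lambda_i$ along the fiber. In other words, its ramification sequence is at least $(0,\dots,0,\lambda_p,\dots,\lambda_1)$. If $Z_\lambda\cap X^\circ$ has codimension $w$, we write $\Infl_\lambda$ for the closure in $X$ of its cycle.

Let $f$ be an ICIS curve germ. Take a general one-parameter deformation of $f$, and $m-1$ general elements of $\cP^m$. They give an $m\times(m-1)$ matrix in a basis of $\cW^m$. The colength of its ideal of maximal minors is the automatic degeneracy $\AD^m_{(2)}(f)$ of \cite{PS}. With $m+1$ elements one gets their invariant of type $(1,1)$. With $m$ elements, on the curve itself, one gets their invariant of type $(1)$.

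They prove that the invariant of type $(1)$ is the number of weight one points tending to the singularity. For either type of weight two, the corresponding number is
\begin{equation}\label{PSformula}
\AD(f)-(\text{multiplicity of the discriminant of }f)\cdot\AD(xy).
\end{equation}
For the node $xy$ their invariants of types $(2)$ and $(1,1)$ are $\binom{m+1}4$ and $\binom{m+2}4$. Below we index by the rank $r$ rather than by $m$.

\begin{definition}
A linear system is \emph{in good position} for $\lambda$ if the locus $Z_\lambda\subset\widetilde X$ of $E\to\cQ^k(L)$ has codimension $w$ or is empty, and has no component lying over $N$.
\end{definition}

\begin{prop}\label{honest}
For a linear system in good position,
$$[\Infl_\lambda]=\nu_*\Delta_\lambda(\cQ(L)-E)\quad\text{in }A^w(X).$$
If a space of maps $E\to\pi_*L$ generates $\Hom(\pi^*E,\cP^k(L))$, then its general member is in good position.
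\end{prop}

\begin{proof}
The class in Lemma \ref{schubert}(a) is a combination of the components of $Z_\lambda$. Its coefficients can be read on $X^\circ$, which is smooth and over which $\nu$ is an isomorphism. The second statement follows from Lemma \ref{schubert}(b), applied to $\widetilde X$ and to the components of $\nu^{-1}(N)$, since $\cQ^k(L)$ is a quotient of $\nu^*\cP^k(L)$.
\end{proof}

\section{Automatic degeneracies of any weight}

Let $f$ be the germ at $x$ of the fiber over $b$ of a versal family, and replace $X$ by a small neighborhood of $x$. Let $M\subset\cO_X^k$ be the image of $\cP^k$. Let $V$ be a $k\times s$ matrix whose columns generate $M$. If the columns are $j(g_1),\dots,j(g_s)$ and $A$ is a constant $s\times r$ matrix, then $VA$ is the Wronskian matrix of a linear system of rank $r$.

Let $\Omega_\lambda$ be the variety of $k\times r$ matrices whose first $k_i$ rows have rank at most $r-i$, for all $i$. Choose general constant matrices $A$ and $C$. Let $Z\subset X\times\C$ be the closure of
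$$\{(y,\varepsilon):\ \varepsilon\ne0,\ \ V(y)A+\varepsilon C\in\Omega_\lambda\}.$$
The \emph{degeneracy cycle} is $\cA_\lambda=[Z]\cdot\{\varepsilon=0\}$. It is an effective cycle on $X$ of dimension $d=n+1-w$.

To describe it, consider the module $M'=M+\varepsilon\cO^k$ on $X\times\C$, and its projections $M'_j\subset\cO^j$ to the first $j$ coordinates. Let $\rho\colon X'\to X\times\C$ be the closure of $\{\varepsilon\ne0\}$ in the product of the Grassmannians of rank $j$ quotients of the $M'_j$. Let $F^j$ be the tautological bundles. Since $M'_j$ is the sum of the image of $\cP^j$ and $\varepsilon\cW^j$, none of this depends on $\xi$ or on $V$.

Write the divisor of $\varepsilon$ on $X'$ as $\sum m_T[T]$. The map $\rho$ is an isomorphism over $X^\circ\times\C$. So one component $T$ is $\widetilde X$, with multiplicity one and with $F^j|_{\widetilde X}=\cQ^j$, and the others lie over $N$.

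The columns of $VA+\varepsilon C$ are general combinations of generators of $M'$. They define a map $\cO^r\to F^k$ to which Lemma \ref{schubert}(b) applies, and its locus $Z_\lambda$ maps birationally onto $Z$. By part (a) of the lemma,
\begin{equation}\label{decomp}
\cA_\lambda=\sum_T m_T\,\rho_*[Z_\lambda\cap T].
\end{equation}
This is an equality of cycles, because $Z_\lambda\cap\{\varepsilon=0\}$ has pure dimension $d$. The term $T=\widetilde X$ is the cycle $\Infl_\lambda$ of $VA$.

Every component of $\cA_\lambda$ meets $X_b$ in a finite set. This is clear for components in $N$. The others lie in the zero set of the determinant of the first $r$ rows of $VA$. For general $A$ this determinant vanishes on no component of $X_b$, since $M=\cO^k$ on $X^\circ$. For a cycle $\alpha=\sum a_Y[Y]$ with this finiteness property, put
$$e_x(\alpha)=\sum a_Y\,e(\fm_b\cO_{Y,x}),$$
where $e$ is the Samuel multiplicity. This is the multiplicity at $b$ of the image in $B$ of the germ of $\alpha$ at $x$.

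\begin{definition}
The \emph{automatic degeneracy} of $f$ of type $\lambda$ and rank $r$, and the \emph{number of limiting inflection points}, are
$$\AD_\lambda^r(f)=e_x(\cA_\lambda),\qquad \LI^r_\lambda(f)=e_x(\Infl_\lambda).$$
\end{definition}

A Samuel multiplicity is the local degree of $d$ general combinations of generators. So $\LI^r_\lambda(f)$ counts the inflection points of type $\lambda$ near $x$, for a general linear system, on the fibers over a general affine subspace of $B$ of dimension $w-1$ passing close to $b$. For $w\le2$ this is the number of limiting points considered in \cite{PS}.

\begin{prop}\label{invariant}
The numbers $\AD^r_\lambda(f)$ and $\LI^r_\lambda(f)$ depend only on $r$, $\lambda$ and the analytic type of $f$.
\end{prop}

\begin{proof}
We express $e_x(\rho_*[Z_\lambda\cap T])$ without reference to $V$, $A$ or $C$. Each $T$ has dimension $n+1$. If $d<0$ the number is zero.

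Let $d=0$. If $T$ lies over $x$ the number is $\int_T\Delta_\lambda(F)$. Otherwise the fiber of $T$ over $x$ has dimension less than $w$, so $Z_\lambda$ misses it and the number is zero.

Let $d>0$. We may assume that $\rho(T)$ is not a point. Let $T^+$ be the blowup of $T$ along $\fm_b\cO_T$, with exceptional divisor $\sum m_D[D]$, and let $h=c_1(\cO_{T^+}(1))$. We choose $(A,C)$ general for $T^+$, for each $D$, and for the components of the fibers of the $D$ over $x$. By the birational invariance of Segre classes \cite[Proposition 4.2 and \S4.3]{F}, our number is the degree of $h^{d-1}$ on the part over $x$ of the $(d-1)$-cycle $\sum m_D[Z_\lambda\cap D]$.

If $D$ does not lie over $x$, its fiber over $x$ has dimension at most $n-1$. Then $Z_\lambda$ meets that fiber in dimension at most $d-2$, and $D$ contributes nothing. Hence
$$e_x(\rho_*[Z_\lambda\cap T])=\sum_{D\text{ over }x}m_D\int_Dh^{d-1}\Delta_\lambda(F).$$
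The argument takes place near the compact fiber over $x$, and applies equally to analytic generators. So both invariants depend only on the analytic germ of $\pi$.

Finally, replace $\pi$ by its product with the identity of $\C^a$. We may keep the same $V$. The cycles are then multiplied by $\C^a$, and $e_x$ is unchanged. So both invariants equal those of the miniversal deformation.
\end{proof}

\begin{prop}\label{agree}
For $\lambda=(1)$, $(2)$ and $(1,1)$, the number $\AD^r_\lambda(f)$ is the invariant of \cite{PS} of the same type, with $m=r$, $r+1$ and $r-1$ respectively.
\end{prop}

\begin{proof}
The scheme $\{VA\in\Omega_\lambda\}$ is defined by the maximal minors of the first $m$ rows of $VA$. It is supported in the union of $N$ and $\Infl_\lambda$, so for $w\le2$ it has codimension $w$. Therefore both it and $\{VA+\varepsilon C\in\Omega_\lambda\}$ are Cohen--Macaulay, and $\varepsilon$ is not a zero divisor on the latter. Thus $\cA_\lambda$ is the cycle of $\{VA\in\Omega_\lambda\}$. Its multiplicity $e_x$ is the length of its restriction to a general $(w-1)$-parameter subfamily, which is the colength in the definition of \cite{PS}.
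\end{proof}

Let $\Gamma_\lambda$ be the sum of the terms of \eqref{decomp} for which $\rho(T)$ lies in $N$ and has codimension less than $w$ in $X$. This is the part of $\cA_\lambda$ in $N$ which moves with $A$ and $C$, and we call it the \emph{polar cycle}. For a subvariety $Y\subset N$, let $f_Y$ be the germ of the fiber at a general point of $Y$. We can now extend \eqref{PSformula}.

\begin{theorem}\label{limit}
For every ICIS curve germ $f$ and every $\lambda$,
$$\LI^r_\lambda(f)=\AD^r_\lambda(f)-\sum_Y e_x(Y)\,\AD^r_\lambda(f_Y)-e_x(\Gamma_\lambda).$$
Here $Y$ runs over the subvarieties of $N$ through $x$ which have codimension $w$ in $X$. Only finitely many terms are nonzero.
\end{theorem}

\begin{proof}
In \eqref{decomp}, a component $T$ whose image has codimension greater than $w$ contributes zero. A component whose image $Y$ has codimension $w$ contributes $m_T[Y]$ times the degree of $\Delta_\lambda(F)$ on the general fiber of $T\to Y$. So
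$$\cA_\lambda=\Infl_\lambda+\sum_Y a_Y[Y]+\Gamma_\lambda,$$
where the sum is finite and the $a_Y$ do not depend on $A$ or $C$. It remains to show that $a_Y=\AD^r_\lambda(f_Y)$ for every $Y\subset N$ of codimension $w$.

Let $y$ be a general point of $Y$. The family is versal at $y$, so we may use it to compute $\AD^r_\lambda(f_Y)$. If $\rho(T)$ does not contain $Y$, it does not contain $y$. If it contains $Y$ strictly, the preimage of $Y$ in $T$ has dimension at most $n$. The fiber over $y$ then has dimension at most $w-1$, and a general $Z_\lambda$ misses it. Hence $\cA_\lambda=a_Y[Y]$ near $y$. Since $\pi|_Y$ is quasi-finite, it is an immersion at $y$, and $e_y(Y)=1$.
\end{proof}

For $w=2$ the polar cycle is empty, the $Y$ are the components of $N$, and each $f_Y$ is a node. The theorem is then \eqref{PSformula}.

\section{Computing the correction}

By Proposition \ref{honest}, the error in the Chern class count of inflection points is the \emph{excess class}
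$$\Exc_\lambda=\Delta_\lambda(\cW(L)-E)-\nu_*\Delta_\lambda(\cQ(L)-E)\in A^w(X).$$
This is the global form of the cycle $\cA_\lambda-\Infl_\lambda$. Indeed, the space $X'$ of section four is defined over all of $X\times\C$, using $\cP^j(L)$ and $\cW^j(L)$. Restricting $\Delta_\lambda(F-E)$ to $\varepsilon=1$ and to $\varepsilon=0$ gives
$$\Exc_\lambda=\sum_{T\ne\widetilde X}m_T\,\rho_*\big(\Delta_\lambda(F-E)\cap[T]\big).$$

To compute it we move to a space of jets. Let $R=\C[[x_0,\dots,x_n]]/\fm^{k+1}$. Let $J=(\fm R)^n$ be the space of $k$-jets of maps $(\C^{n+1},0)\to(\C^n,0)$, and $J^\circ$ the open set of submersions. The ideal $\mathfrak p$ of a smooth curve germ gives a chain of ideals $I_j=\mathfrak p+\fm^j$ of $R$, $1\le j\le k$. Let $\Sigma$ be the closure of the set of these chains in a product of Grassmannians. It is irreducible. Put
$$\widetilde J=\{(I_\bullet,\varphi)\in\Sigma\times J:\ \varphi_1,\dots,\varphi_n\in I_k\}.$$
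This is a vector bundle over $\Sigma$, hence a variety, and it carries the classes $z_i=c_1(I_i/I_{i+1})$.

The projection $\nu_J\colon\widetilde J\to J$ is proper. Over $J^\circ$ we must have $I_j=(\varphi)+\fm^j$, since $I_j$ contains this ideal and has the same colength. So $\nu_J$ is an isomorphism over $J^\circ$. It is equivariant for the contact group $\cK=\Aut(R)\ltimes\GL_n(R)$, which contains $G=\GL_{n+1}\times\GL_n$. We use equivariant Chow groups as in \cite{EG1}.

\begin{lemma}\label{transverse}
Let $S$ be smooth, and let $\sigma\colon S\to J$ be transverse to the $\cK$-orbits. Then $S\times_J\widetilde J$ is reduced and contains $\sigma^{-1}(J^\circ)$ as a dense open set. For any polynomial $\Phi$, the class $\sigma^*\nu_{J*}\Phi(z)$ is the push-forward of $\Phi(z)$ from $S\times_J\widetilde J$. The same holds equivariantly if $\sigma$ is equivariant for a subgroup of $G$.
\end{lemma}

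\begin{proof}
The action map $\cK\times S\to J$ is smooth, and the pull-back of $\widetilde J$ along it is isomorphic to $\cK\times(S\times_J\widetilde J)$. This proves the first statement. It follows that the refined pull-back of $[\widetilde J]$ is the fundamental class of $S\times_J\widetilde J$, since this can be checked over $J^\circ$. Refined pull-back commutes with Chern classes and with proper push-forward \cite[\S\S6.2, 6.3, 6.6]{F}.
\end{proof}

Call a versal family \emph{planar} if its fibers have embedding dimension at most two at every point. Then $\cT=\ker(d\pi|_N)$, the kernel being taken in $TX|_N$, is a bundle of rank two on $N$. Let $t_1,t_2$ be the Chern roots of $\cT^\vee$, let $\tau=t_1+t_2$, and let $\iota\colon N\to X$ be the inclusion. The cokernel of $d\pi$ along $N$ is a line bundle with first Chern class $\omega-\tau$.

Write $J_2$ for $J$ in the case $n=1$, with source coordinates $x,y$. We use the same letters for equivariant classes on $J_2$. Thus $t_1,t_2$ are the weights of the functions $x,y$, and $\omega-\tau$ is the weight of the tangent line of the target.

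\begin{theorem}\label{universal}
{\rm (a)} For every versal family, $\Exc_\lambda$ is a polynomial in the Chern classes of $TX$, $\pi^*TB$, $L$ and $E$, depending only on $\lambda$, $r$ and $n$.

{\rm (b)} There is a polynomial $\Theta_\lambda$ of degree $w-2$ in $\ell$, the $c_i(E)$, $\omega$, $\tau$ and $t_1t_2$, depending only on $\lambda$ and $r$, such that for every planar versal family $N$ is smooth and
$$\Exc_\lambda=\iota_*\Theta_\lambda .$$
It is determined by the following identity of equivariant classes on $J_2$, in which $\ell$ and the $c_i(E)$ are indeterminates and the Chern classes are given by \eqref{roots}:
\begin{equation}\label{theta}
(\omega-t_1)(\omega-t_2)\,\Theta_\lambda=\Delta_\lambda(\cW(L)-E)-\nu_{J*}\Delta_\lambda(\cQ(L)-E).
\end{equation}
\end{theorem}

\begin{proof}
Let $S\to X$ be the bundle whose fiber at $x$ consists of the pairs of $k$-jets of coordinate systems centered at $x$ and at $\pi(x)$. The group $G$ acts freely on $S$, and $S/G\to X$ is a tower of affine bundles. So $A^*_G(S)=A^*(X)$. Writing $\pi$ in coordinates gives an equivariant map $\sigma\colon S\to J$.

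We claim that $\sigma$ is transverse to the $\cK$-orbits. The tangent space of the orbit of $\varphi$ is $d\varphi(\fm R^{n+1})+(\varphi)R^n$. Moving the point $x$ gives the vectors $\partial_i\pi-\partial_i\pi(0)$. By \eqref{versal}, any $v\in\fm\cO^n$ has the form $c+d\pi(\zeta)$ modulo $(\pi)\cO^n$, with $c$ constant. Evaluating at the origin gives $c=-d\pi(0)\zeta(0)$. So $v$ is congruent to $\sum\zeta_i(0)(\partial_i\pi-\partial_i\pi(0))$ modulo the tangent space of the orbit, as claimed.

By Lemma \ref{transverse}, $S\times_J\widetilde J=S\times_X\widetilde X$, both being the closure of the part over $X^\circ$. Thus $\Exc_\lambda=\sigma^*\Xi$, where $\Xi$ is the right side of \eqref{theta}, formed on $J$. Since $J$ is a representation of $G$, this proves (a).

Let $J^1\subset J$ be the set of jets of rank $n-1$. It is smooth of codimension two. Its normal bundle is $\Hom(\ker,\operatorname{coker})$, with Chern roots $\omega-t_2$ and $\omega-t_1$. It is a vector bundle over the orbit of matrices of rank $n-1$, whose stabilizer has reductive part $G'=\GL_2\times\GL_1\times\GL_{n-1}$. So $A_G^*(J^1)=A^*_{G'}(\mathrm{pt})$. On $J^\circ$ we have $z_i=i\omega$, and $\Xi$ vanishes. Hence on $J^\circ\cup J^1$ the class $\Xi$ is the push-forward of a class $\Theta_\lambda$ from $J^1$. For a planar family $\sigma$ maps to $J^\circ\cup J^1$ and is transverse to $J^1$. So $N$ is smooth, and $\Exc_\lambda=\iota_*\Theta_\lambda$.

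Now consider the $G'$-equivariant map
$$J_2\to J^\circ\cup J^1,\qquad \varphi\mapsto(\varphi(x_0,x_1),x_2,\dots,x_n).$$
It is transverse to the $\cK$-orbits. Indeed, $\GL_n(R)$ supplies $(x_2,\dots,x_n)R^n$, changes of the coordinates $x_2,\dots,x_n$ supply the last $n-1$ components, and $J_2$ supplies the first. By Lemma \ref{transverse}, $\Xi$ pulls back to the right side of \eqref{theta}. The push-forward of $\Theta_\lambda$ pulls back to the left side. This proves \eqref{theta} in the polynomial ring $A^*_{G'}(\mathrm{pt})$. Its right side involves neither $n$ nor the factor $\GL_{n-1}$, so the same is true of $\Theta_\lambda$.
\end{proof}

We first evaluate \eqref{theta} when $\lambda=(a,\dots,a)$ has $p$ equal parts. Put $m=k_p=r-p+a$. The kernel of $F^{k_i}\to F^m$ has rank $p-i$, so row operations give
$$\Delta_\lambda(F-E)=\det\big(c_{a-i+j}(F^m-E)\big)_{1\le i,j\le p}.$$
Write $D(y_1,\dots,y_m)$ for this determinant when $F^m$ has Chern roots $\ell+y_1,\dots,\ell+y_m$.

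We need the following facts from Haiman \cite{H}. Let $\mathcal H$ be the Hilbert scheme of $m$ points in $\C^2$, and $\mathcal H_0$ the reduced subscheme of ideals supported at the origin. Let $\mathcal B=\cO\oplus\mathcal B'$ be the tautological bundle, and $U$ the span of $x,y$. Then $\cO_{\mathcal H_0}$ has a torus equivariant resolution with terms $\mathcal B\otimes\bigwedge^i(\mathcal B'\oplus U)$. The fixed points of the torus are the monomial ideals. They correspond to Young diagrams $\mu$ with $m$ boxes, the box $(i,j)$ standing for $x^iy^j$. The product of the cotangent weights at $\mu$ is
$$W_\mu=\prod_{s\in\mu}\big((a_s+1)t_1-l_st_2\big)\big((l_s+1)t_2-a_st_1\big),$$
where $a_s$ and $l_s$ count the boxes of $\mu$ beyond $s$ in the $x$ and $y$ directions.

\begin{theorem}\label{rect}
Let $\lambda=(a,\dots,a)$ and $m$ be as above. For a box $s=(i,j)$ put $\chi_s=it_1+jt_2$. Then
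\begin{multline*}
(\omega-t_1)(\omega-t_2)\,\Theta_\lambda=D(0,\omega,\dots,(m-1)\omega)\\
+(-1)^m\,m\,t_1t_2\sum_{|\mu|=m}\frac{D(\chi_s:s\in\mu)}{W_\mu}
\prod_{s\in\mu,\ s\ne(0,0)}\chi_s\,(\omega-\tau+\chi_s).
\end{multline*}
\end{theorem}

\begin{proof}
Curvilinear ideals are dense in $\mathcal H_0$, which has dimension $m-1$ \cite{Br}. So forgetting all ideals but $I_m$ maps $\widetilde J_2$ birationally onto
$$\{(I,\varphi)\in\mathcal H_0\times J_2:\ \varphi\in I\},$$
and we may compute the push-forward there. This variety is a subbundle of $\mathcal H_0\times J_2$. The quotient bundle is $\fm/I$ tensored with the tangent line of the target. Its weights at $\mu$ are $\omega-\tau+\chi_s$, for $s\ne(0,0)$. Thus $\nu_{J*}\Delta_\lambda$ is the integral over $\mathcal H_0$ of $D$ times the top Chern class of this quotient.

The lowest term of the Chern character of Haiman's resolution gives $[\mathcal H_0]=m\,c_{m+1}((\mathcal B'\oplus U)^\vee)$. At $\mu$ this restricts to
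$$(-1)^{m-1}m\,t_1t_2\prod_{s\ne(0,0)}\chi_s .$$
The localization formula \cite{EG2} and \eqref{theta} now give the result.
\end{proof}

Next we let $\lambda$ be arbitrary and treat nodes. Let $0=\theta_0<\theta_1<\dots<\theta_h=1$ be the fractions in $[0,1]$ with denominator at most $k$. For $1\le v\le h$ and $j\le k$, put $b=\lfloor j\theta_{v-1}\rfloor$. Let $\Delta^{(v)}$ be the value of $\Delta_\lambda(F-E)$ when
\begin{equation}\label{chamber}
c(F^j)=(1+\ell)\prod_{i=1}^{j-1-b}(1+\ell+it_1)\prod_{i=1}^{b}(1+\ell+it_2).
\end{equation}
Let $\Delta^{(0)}$ be its value when $c(F^j)=(1+\ell)^j$.

\begin{theorem}\label{node}
For every $\lambda$,
\begin{equation}\label{farey}
\Theta_\lambda\big|_{\omega=0}=\sum_{v=1}^h
\frac{(\theta_v-\theta_{v-1})\,\big(\Delta^{(v)}-\Delta^{(0)}\big)}
{(t_1-\theta_{v-1}\tau)(t_1-\theta_v\tau)} .
\end{equation}
If the fibers of a versal family have only nodes, then $\Exc_\lambda$ is the push-forward of this polynomial from $N$.
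\end{theorem}

\begin{proof}
Consider the family $xy\colon\C^2\to\C$ with its two-dimensional torus. Here $\omega=0$, and $t_1,t_2$ are independent. The map which sends a point to the jet of $xy$ at that point, minus its constant term, is equivariant. It is transverse to the $\cK$-orbits by versality. So Lemma \ref{transverse} and \eqref{theta} give
$$t_1t_2\,\Theta_\lambda\big|_{\omega=0}=\nu_*\big(\Delta^{(0)}-\Delta_\lambda(\cQ(L)-E)\big).$$

We may take $\xi=x\partial_x-y\partial_y$. As $xy$ is a function on the base, the image of $\cP^j$ in $\cO^j$ is generated by the vectors
$$x^i\,(1,i,\dots,i^{j-1}),\qquad y^i\,(1,-i,\dots,(-i)^{j-1}),\qquad i\ge0 .$$
Any $j$ distinct constant vectors in this list are independent, by the Vandermonde determinant.

Give $x$ and $y$ the orders $\theta$ and $1-\theta$, with $\theta_{v-1}<\theta<\theta_v$. The monomials $1,x,\dots,x^a,y,\dots,y^b$, with $a+b=j-1$, are the $j$ pure powers of least order exactly when
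$$a\theta<(b+1)(1-\theta)\quad\text{and}\quad b(1-\theta)<(a+1)\theta .$$
This says $b<j\theta<b+1$, that is, $b=\lfloor j\theta_{v-1}\rfloor$.

Take the toric modification of $\C^2$ with rays $(\theta_v,1-\theta_v)$. On its $v$-th chart each of these $j$ monomials divides every other pure power not among them. So their jets are a basis of the pull-back of $\cP^j$ modulo torsion. Hence the toric surface dominates $\widetilde X$, and at its $v$-th fixed point $c(\cQ^j(L))$ is \eqref{chamber}.

Write $\theta_{v-1}=\alpha/\beta$ and $\theta_v=\alpha'/\beta'$ in lowest terms. Consecutive Farey fractions satisfy $\alpha'\beta-\alpha\beta'=1$. So the chart is smooth, with coordinates $x^{\beta-\alpha}y^{-\alpha}$ and $x^{\alpha'-\beta'}y^{\alpha'}$. The product of their weights is
$$-\beta\beta'(t_1-\theta_{v-1}\tau)(t_1-\theta_v\tau),$$
and $1/(\beta\beta')=\theta_v-\theta_{v-1}$. The localization formula gives \eqref{farey}.

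Finally, the determinant of the Hessian of $\pi$ on $\cT$ is a section of $\omega^2|_N$ which is nonzero at nodes. So for a nodal family $\omega|_N$ is torsion.
\end{proof}

We now turn to weight three. Put
$$u=r\ell+\binom r2\omega-c_1(E),$$
which is the class of the Wronskian divisor. Let $q=\lfloor r^2/4\rfloor$, and let $\eta$ be $0$ if $r$ is even and $1$ if $r$ is odd.

\begin{theorem}\label{three}
In weight three,
\begin{align*}
\Theta_{(3)}&=\binom{r+3}4u+\frac{r+2}2\binom{r+3}5\tau-5\binom{r+3}6\omega,\\
\Theta_{(1,1,1)}&=\binom r4u+\frac{r-2}2\binom{r+1}5\tau-5\binom{r+2}6\omega,\\
\Theta_{(2,1)}&=\Big(\frac{r^2(r^2-1)}{12}-q\Big)u+\Big(r\binom{r+2}5-\frac{q(q-1-\eta)}{12}\Big)\tau\\
&\qquad-\Big(\frac{5r}3\binom{r+2}5+\frac{5q(q-1-\eta)}{12}+\eta q\Big)\omega .
\end{align*}
\end{theorem}

\begin{proof}
Tensoring $E$ and all the $F^j$ by one line bundle does not change $Z_\lambda$, so it does not change the polynomial $\Delta_\lambda$. Hence the linear form $\Theta_\lambda$ involves $\ell$ and $c_1(E)$ only through $r\ell-c_1(E)$, and
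$$\Theta_\lambda=\alpha u+\gamma\tau+\beta\omega .$$
We find $\alpha$ and $\gamma$ from the node, and $\beta$ from the cusp.

\emph{The node.} Set $\ell=0$. Let $\Phi$ be a homogeneous polynomial of positive degree in the Chern classes of the $\cQ^j$. By the last proof, the sum \eqref{farey} formed with $\Phi$ is $-\nu_*\Phi/(t_1t_2)$. This is a symmetric polynomial in $t_1,t_2$, because $\nu_*\Phi$ is supported at the origin. So it is zero if $\Phi$ has degree one, a constant $\langle\Phi\rangle$ in degree two, and $\langle\Phi\rangle\tau$ in degree three.

Put $t_1=1$ and $s=1-\theta$, and let $t_2\to0$. The term $v=h$ tends to zero, since its numerator is $O(t_2^2)$. The other terms give
$$\langle\Phi\rangle=\int_0^1\Phi(s)\,\frac{ds}{s^2},$$
where $\Phi(s)$ is obtained by giving $\cQ^j$ the nonzero Chern roots $1,2,\dots,\lfloor js\rfloor$.

Let $e_i(a)$ and $h_i(a)$ be the elementary and complete symmetric functions of $1,\dots,a$. Then $e_1(a)=h_1(a)=\binom{a+1}2$, and
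\begin{align*}
e_2(a)&=2\binom{a+1}3+3\binom{a+1}4,& e_3(a)&=\binom{a+1}2\binom{a+1}4,\\
h_2(a)&=\binom{a+2}3+3\binom{a+2}4,& h_3(a)&=\binom{a+1}2\binom{a+3}4 .
\end{align*}
For a function $\phi$ with $\phi(0)=0$, put $\delta\phi(i)=(\phi(i+1)-\phi(i))/(i+1)$. Summation by parts gives
$$\langle\phi\rangle_m:=\int_0^1\phi(\lfloor ms\rfloor)\frac{ds}{s^2}=m\sum_{i=0}^{m-2}\delta\phi(i)-\phi(m-1).$$
We have $\delta e_j(i)=e_{j-1}(i)$, $\delta h_j(i)=h_{j-1}(i+1)$, and $\delta(e_1e_2-e_3)(i)=e_1(i)e_1(i+1)$. Summing,
\begin{gather*}
\langle e_2\rangle_m=\binom{m+1}4,\qquad \langle e_3\rangle_m=\frac m2\binom{m+1}5,\\
\langle h_2\rangle_m=\binom{m+2}4,\qquad \langle h_3\rangle_m=\frac m2\binom{m+3}5,\\
\langle e_1e_2-e_3\rangle_m=m\binom{m+2}5 .
\end{gather*}
The two values of degree two are those found for the node in \cite{PS}.

Now $\gamma$ comes from the part of $\Delta_\lambda$ not involving $E$, and $\alpha$ from the coefficient of $-c_1(E)$. For $\lambda=(3)$ this gives $\alpha=\langle e_2\rangle_{r+2}$ and $\gamma=\langle e_3\rangle_{r+2}$. For $\lambda=(1,1,1)$ it gives $\alpha=\langle h_2\rangle_{r-2}$ and $\gamma=\langle h_3\rangle_{r-2}$. For $\lambda=(2,1)$,
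$$\alpha=\langle c_1(\cQ^{r+1})c_1(\cQ^{r-1})\rangle,\qquad
\gamma=\langle c_2(\cQ^{r+1})c_1(\cQ^{r-1})-c_3(\cQ^{r+1})\rangle .$$

To evaluate these, note that for $0\le s<1$,
$$e_1(\lfloor(r+1)s\rfloor)-e_1(\lfloor(r-1)s\rfloor)
=r\,\mathbf 1_{[\frac r{r+1},1)}+\sum_{i=1}^{r-1}i\,\mathbf 1_{[\frac i{r+1},\frac i{r-1})}.$$
On the $i$-th interval, $\lfloor(r+1)s\rfloor$ equals $i$ for $s<\frac{i+1}{r+1}$, and $i+1$ otherwise. The second case occurs only if $2i>r-1$. Writing $y_+=\max(y,0)$, we obtain
\begin{multline*}
\int_0^1\phi(\lfloor(r+1)s\rfloor)\,e_1(\lfloor(r-1)s\rfloor)\frac{ds}{s^2}\\
=\langle\phi e_1\rangle_{r+1}-\phi(r)-\sum_{i=0}^{r-1}\big(2\phi(i)+\delta\phi(i)(2i-r+1)_+\big).
\end{multline*}
We have $\sum_{i=0}^{r-1}(2i-r+1)_+=q$. Also
$$\sum_{i=0}^{a}e_1(i)(2i-r+1)=\frac{3a+3-2r}2\binom{a+2}3 .$$
Subtracting the value at $a=\lfloor(r-1)/2\rfloor$ from the value at $a=r-1$,
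$$\sum_{i=0}^{r-1}e_1(i)(2i-r+1)_+=\frac{r^2(r^2-1)+q(q-1-\eta)}{12}.$$
Taking $\phi=e_1$, where $e_1^2=e_2+h_2$, and then $\phi=e_2$, gives the stated values of $\alpha$ and $\gamma$.

\emph{The cusp.} Consider the versal family $y^2=x^3+ax+b$. Its total space is $\C^3$, with coordinates $x,y,a$. Let $\C^*$ act so that these functions have weights $-2,-3,-4$. Taking the jet of $y^2-x^3-ax$ in $x,y$, minus its constant term, gives an equivariant map $\C^3\to J_2$. By versality it is transverse to the $\cK$-orbits. In units of the generator,
$$t_1=-2,\qquad t_2=-3,\qquad \tau=-5,\qquad \omega=1 .$$
Take $L$ trivial, and let $E$ be spanned by the $x^iy^j$ with $j\le1$ and $2i+3j\le r$. Its weights are $0,-2,-3,\dots,-r$, so $u=r^2-1$.

Each fiber is the affine part of an integral cubic $C$, and $E=H^0(C,\cO(r\infty))$. A nonzero element of $E$ has a zero scheme of length $r$. So $E\to\cO_C/I$ is injective when $I$ has colength greater than $r$. When $I$ has colength less than $r$ the map is onto, because $H^1(I(r\infty))$ is dual to $\Hom(I(r\infty),\cO_C)$, which vanishes by degree. The first statement makes $Z_\lambda\subset\widetilde X$ empty if $\lambda_1\ge2$, and the second does so if $\lambda_1=\lambda_2=1$. Hence $\Delta_\lambda(\cQ-E)=0$, and \eqref{theta} becomes
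\begin{equation}\label{cusp}
12\big((r^2-1)\alpha-5\gamma+\beta\big)=\Delta_\lambda(\cW-E).
\end{equation}

The first three power sums of the Chern roots of $\cW^r-E$ are $u$, $-u$ and $u(r^2+2)/2$. So its first three Chern classes are $u$, $ur^2/2$ and $ur^2(r^2+2)/6$. Since $c(\cW^{j+1})=(1+j)\,c(\cW^j)$, with $j$ in degree one, the right side of \eqref{cusp} is
$$20(r+1)\binom{r+3}5,\qquad 20(r-1)\binom{r+1}5,\qquad 40r\binom{r+2}5$$
for $\lambda=(3)$, $(1,1,1)$ and $(2,1)$ respectively. Solving for $\beta$ finishes the proof.
\end{proof}

\begin{cor}\label{count}
Let $X\to B$ be a planar versal family, with $X$ projective and $\dim B=w-1$. A linear system in good position has
$$\int_X\Delta_\lambda(\cW(L)-E)-\int_N\Theta_\lambda$$
inflection points of type at least $\lambda$ at smooth points of the fibers, counted with multiplicity.
\end{cor}

\begin{proof}
Combine Proposition \ref{honest} and Theorem \ref{universal}(b).
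\end{proof}

We end with a case in which the answer can be checked by another method.

\begin{example}
Let $X\subset\mathbb P^2\times\mathbb P^2$ be a general net of plane curves of degree $d\ge5$. Take the system of lines, so $r=3$ and $E$ is trivial. Let $H$ and $h$ be the hyperplane classes of the plane and of the net. Then $\ell=H$, $\omega=(d-3)H+h$ and $\tau=-3H$. The curve $N$ has class $((d-1)H+h)^3$ in $\mathbb P^2\times\mathbb P^2$, so
$$\int_Nu=9(d-1)(2d-3),\quad\int_N\tau=-9(d-1),\quad\int_N\omega=6(d-1)(d-2).$$
On $X$ we have $H^3=0$, $H^2\omega=1$, $H\omega^2=3d-6$ and $\omega^3=3(d-3)(2d-3)$.

For $\lambda=(3)$, the uncorrected class is $60H^2\omega+105H\omega^2+50\omega^3$, and $\Theta_{(3)}=15u+15\tau-5\omega$. The formula of Corollary \ref{count} gives
$$(300d^2-1035d+780)-240(d-1)(d-2)=15(d-4)(4d-5).$$
Lines with contact of order five can also be counted on the variety of pairs consisting of a point and a line through it. If $H'$ is the hyperplane class of the dual plane, their number is the degree three part of $\prod_{j=0}^4(1+(d-2j)H+jH')$. With $H^2H'=HH'^2=1$, this is again $15(d-4)(4d-5)$.

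For $\lambda=(2,1)$, the uncorrected class is $24H^2\omega+18H\omega^2+5\omega^3$, and $\Theta_{(2,1)}=4u+3\tau-7\omega$. Both integrals equal $(d-1)(30d-51)$, so the count is zero. This is correct, since a plane curve has only one tangent line at a smooth point. The terms of Theorem \ref{three} which depend on the parity of $r$ are needed for this cancellation.
\end{example}

\end{document}
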